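\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\D{\slashed{D}}
\def\db{\bar\partial}
\def\cK{\mathcal{K}}
\def\cE{\mathcal{E}}
\def\cA{\mathcal{A}}

\begin{document}

\title{\bf Wound Strings and Sheaf Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the bound states of a string that winds the isometric direction of an asymptotically linear dilaton background. Ashok, Nampuri and Troost counted these Dirac zero modes on a family of $U(N)$ symmetric spaces. We solve the problem on every complete K\"ahler spin background with asymptotically linear dilaton and decaying Ricci curvature, in any dimension and with no further symmetry. At level $k$ and winding $w>0$, the zero modes correspond to the cohomology classes of the square root of the canonical bundle with momentum $n<kw$. There are no other zero modes, and in particular none at the threshold $n=kw$. On resolved Calabi-Yau cones the count is a truncated Hilbert series. Away from threshold, the result extends to holomorphic gauge bundles and to a class of conformally K\"ahler spaces that includes the heterotic dyons. For targets with no complex structure we derive a fixed point formula for the index.
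\end{abstract}

\tableofcontents

\section{Introduction}

The ground states of a supersymmetric quantum mechanics often depend on much less data than its Lagrangian does. On a compact K\"ahler target they are given by sheaf cohomology, and the metric drops out. On a non-compact target this usually fails, because normalizability is sensitive to the geometry at infinity. We show that for wound strings in asymptotically linear dilaton backgrounds the metric survives through a single number, the asymptotic size of the circle.

A string wound $w$ times along a Killing vector $K$ has a center of mass supercharge equal to the Dirac operator coupled to the gauge field $wK_\mu$ \cite{AGF}. Ashok, Nampuri and Troost \cite{ANT} counted its zero modes on the $U(N)$ symmetric backgrounds of \cite{KKL}, known in geometry as Cao's solitons \cite{Cao}. They separated variables for $N=1,2,3$ and extended the count to all $N$ by a Landau level argument. The completeness of their solutions rested on an assumption about small quantum numbers, and states at the threshold of the continuum were assigned by a choice of regulator. They also asked for a topological derivation of the index.

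Their count was later matched to elliptic genera \cite{AT}, and a similar analysis exists for Taub-NUT spaces \cite{HLM}. Twisted zero modes are known explicitly on Taub-NUT \cite{Pope,JS} and Taub-bolt \cite{Franchetti}, and there is an index theorem on multi-Taub-NUT \cite{CLS}. Krasnov recently found complete kernels on certain Ricci-flat canonical bundles over homogeneous spaces, and identified them with cohomology groups of the base \cite{Krasnov}. These explicit solutions rely on a large isometry group. Many more linear dilaton backgrounds have meanwhile been constructed \cite{BM,CD,Schafer}. Their metrics are in general not explicit, and some have only one Killing vector.

Our main result covers all these linear dilaton backgrounds. Let $\cK$ be the canonical bundle of the target $M$, and let $k$ be the limit of $|K|^2$ at infinity. For every $w>0$ we prove
\be
\ker_{L^2}\D_w\;\cong\;\bigoplus_{0<n<kw}\ \bigoplus_{q=0}^{N}H^q(M,\cK^{1/2})_n\,,
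\ee
where the subscript $n$ selects the classes of momentum $n$. This determines the kernel itself, in each chirality. Both chiralities can occur at the same winding, so it contains more information than the index.

The proof has two ingredients. A pair of sum rules confines the momentum of a bound state to the open window $0<n<kw$. The holomorphic flow along the gradient of the dilaton then converts cohomology classes into normalizable ones. Deforming a Dirac or Dolbeault operator by a Killing vector is an idea of Witten \cite{WittenKK,WittenMorse}, developed in \cite{WZ} and applied to dyon counting in \cite{SY}. Braverman treated non-compact manifolds using deformations that grow rapidly at infinity \cite{Br1,Br2}, in which case there is no threshold. The use of a gradient flow as a chain homotopy is familiar from Morse theory \cite{HL}. What we add is the exact kernel for the bounded deformation that the string provides.

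In section \ref{sqm} we derive the sum rules and the fixed point formula, without using a complex structure. In section \ref{ald} we prove the main result and work out examples. Section \ref{het} treats the duality rotated backgrounds, and section \ref{con} lists what remains open. A continuity argument and our spinor conventions are in appendices \ref{deform} and \ref{spinors}.

\section{Indices, sum rules and quantum mechanics}
\label{sqm}

We begin with the properties of the model that hold on a general Riemannian target. They all follow from one anticommutator.

\subsection{The quantum mechanics and its threshold}

Let $M$ be a complete, connected, non-compact spin manifold of dimension $2N$, with metric $G$ and a Killing vector $K$ that has at least one zero. Let $E$ be a Hermitian vector bundle with a unitary connection, and suppose that the flow of $K$ lifts to $E$ preserving both. On $E$-valued spinors, the supercharge and the momentum are
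\be\label{P}
\D=-i\gamma^\mu D_\mu\,,\qquad
P=-i\mathcal L_K=-iK^\mu D_\mu+\Sigma+A_K\,,
\ee
where $\Sigma=-\frac i4\nabla_\mu K_\nu\gamma^{\mu\nu}$, and $A_K$ is the Hermitian endomorphism of $E$ that specifies the lift. For an invariant abelian gauge field, $D_\mu=\nabla_\mu-iA_\mu$ and $A_K=K^\mu A_\mu$. The wound string has trivial $E$ and
\be
\D_w=\gamma^\mu(-i\nabla_\mu-wK_\mu)\,,\qquad A_K=w|K|^2\,.
\ee
We allow $w$ to be any real number. A zero mode, or bound state, always means a square integrable solution of $\D\Psi=0$.

Since the flow fixes a point, its closure is a compact torus. Averaging against a character of this torus projects onto the sector $P=n$, and the projection commutes with $\D$. By completeness, $\D$ is essentially self-adjoint on smooth compactly supported spinors \cite{Chernoff}, and hence also in each sector.

We assume throughout that
\be\label{asym}
|K|\ \text{is bounded},\qquad \nabla K\to0\,,\qquad A_K\to a\,\mathbf 1
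\ee
at infinity, for a real constant $a$. We call $n=a$ the threshold. For the wound string we assume $|K|^2\to k>0$, so that $a=kw$.

With $\slashed K=\gamma^\mu K_\mu$, the Killing equation and (\ref{P}) give
\be
\{\D,\slashed K\}=4\Sigma-2iK^\mu D_\mu=2(P+\Sigma-A_K)\,.
\ee
Write $\langle\mathcal O\rangle=\langle\Psi,\mathcal O\Psi\rangle$. Every $\Psi$ of momentum $n$ in the domain of $\D$ then satisfies
\be\label{virial}
\mathrm{Re}\,\langle\D\Psi,\slashed K\Psi\rangle=\langle n+\Sigma-A_K\rangle\,.
\ee
If $n\ne a$, the endomorphism $n+\Sigma-A_K$ is uniformly definite outside a compact set $C$. As $K$ is bounded, the Cauchy-Schwarz inequality yields a $\delta>0$ with
\be\label{gap}
\|\D\Psi\|\ge\delta\|\Psi\|\qquad\text{for $\Psi$ supported outside $C$.}
\ee
A Weyl sequence for a point in the essential spectrum of $\D^2$ tends to zero on compact sets, by elliptic estimates and Rellich's lemma. After an invariant cut-off it obeys (\ref{gap}). The spectrum of $\D^2$ below $\delta^2$ is therefore discrete, and \emph{$\D$ is Fredholm in every sector $n\neq a$}. The same argument applies to the sum of all sectors with $n\le a-\epsilon$, for any fixed $\epsilon>0$.

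\subsection{Two sum rules for the wound string}
\label{sumrules}

Suppose that the scalar curvature $R$ is non-negative. Take a compactly supported $\Psi$ of momentum $n$. The Lichnerowicz formula reads $\|\D_0\Psi\|^2=\|\nabla\Psi\|^2+\frac14\langle R\rangle$. Using it together with (\ref{P}) and (\ref{virial}) at $w=0$, we expand three squares:
\begin{align}
\|\D_w\Psi\|^2&=\|\D_0\Psi\|^2-2w\langle n+\Sigma\rangle+w^2\langle|K|^2\rangle\,,\\
\|(\nabla\pm iwK)\Psi\|^2+\tfrac14\langle R\rangle&=\|\D_0\Psi\|^2\pm2w\langle n-\Sigma\rangle+w^2\langle|K|^2\rangle\,.
\end{align}
Subtracting, and using (\ref{virial}) at winding $w$ to eliminate $\Sigma$ for the lower sign, we get
\begin{align}
\|(\nabla+iwK)\Psi\|^2+\tfrac14\langle R\rangle&=\|\D_w\Psi\|^2+4nw\|\Psi\|^2\,,\label{level}\\
\|(\nabla-iwK)\Psi\|^2+\tfrac14\langle R\rangle&=\|\D_w\Psi\|^2+4w\,\mathrm{Re}\langle\D_w\Psi,\slashed K\Psi\rangle+4w\langle w|K|^2-n\rangle\,.\nonumber
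\end{align}
The right hand sides are continuous in the graph norm of $\D_w$, and the left hand sides are sums of squares. The identities thus extend to the whole domain. A zero mode of unit norm obeys the sum rules
\begin{align}
4nw&=\|(\nabla+iwK)\Psi\|^2+\tfrac14\langle R\rangle\,,\label{sr1}\\
4w\big(w\langle|K|^2\rangle-n\big)&=\|(\nabla-iwK)\Psi\|^2+\tfrac14\langle R\rangle\,.\label{sr2}
\end{align}

Now let $w\ne0$ and suppose that $|K|^2\le k$ everywhere. The sum rules give $0\le n/w\le k$, and neither end point is possible. If $n=0$, then (\ref{sr1}) forces $(\nabla+iwK)\Psi=0$. Then both $\D_w$ and $\D_{-w}$ annihilate $\Psi$, so $\slashed K\Psi=0$. This implies $\Psi=0$, since $K$ is non-zero on a dense set. If $n=kw$, then (\ref{sr2}) forces $(\nabla-iwK)\Psi=0$ and $\langle|K|^2\rangle=k$. The first condition makes $|\Psi|$ constant. The second then makes $|K|^2$ identically equal to $k$, although $K$ has a zero.

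The two inequalities we used are automatic in a string background. Suppose that
\be\label{eom}
R_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi=0\,,\qquad K^\mu\partial_\mu\Phi=0\,.
\ee
Then $M$ is a complete steady gradient Ricci soliton, possibly Ricci-flat, and these have $R\ge0$ \cite{Chen}. Moreover $R_{\mu\nu}K^\mu K^\nu=-\nabla\Phi\cdot\nabla|K|^2$, so Bochner's formula for a Killing vector becomes
\be
\tfrac12\Delta|K|^2-\nabla\Phi\cdot\nabla|K|^2=|\nabla K|^2\ge0\,.
\ee
The maximum principle gives $|K|^2\le k$. We conclude that \emph{on any solution of (\ref{eom}) with our asymptotics, every bound state at winding $w\neq0$ satisfies}
\be\label{window}
0<n/w<k\,.
\ee

\subsection{A fixed point formula for the index}

In this subsection we assume that $K$ generates a circle action on $E$-valued spinors, and that its zero set is compact. Let $\mathcal F(y)$ be the Atiyah-Segal-Singer sum over the components of the zero set. It is the expression that would equal $\mathrm{Tr}(-1)^Fy^P$ on a compact manifold, and it is rational in a root of $y$. For isolated zeros $p$, with rotation weights $m_j(p)$ in planes that orient $T_pM$, it is
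\be
\mathcal F(y)=\sum_p\mathrm{tr}_{E_p}\big(y^{A_K}\big)\prod_{j=1}^N\frac{y^{m_j(p)/2}}{1-y^{m_j(p)}}\,.
\ee
Let $\sum c_n^0y^n$ and $\sum c_n^\infty y^n$ be its expansions around $y=0$ and $y=\infty$.

We use the following known theorem. There are smooth invariant functions $f\ge0$, growing sufficiently fast, for which $\D\mp f\slashed K$ has a finite-dimensional kernel in each sector, and its equivariant index equals that of the associated transversally elliptic symbol \cite{Br1}. The latter is the expansion of $\mathcal F$ around $y=0$ for one sign, and around $y=\infty$ for the other \cite{Atiyah,Br1,PV}.

Passing from $\D$ to $\D-f\slashed K$ replaces $A_K$ by $A_K+f|K|^2$ in (\ref{virial}). This has two consequences. First, $\D-f\slashed K$ has no zero modes for sufficiently negative $n$, so its index is the expansion around $y=0$. Secondly, if $n<a$, the estimate (\ref{gap}) holds for all the operators $\D-sf\slashed K$, $0\le s\le1$, with the same $C$ and $\delta$. We show in appendix \ref{deform} that the index is then independent of $s$. For $n>a$ the same reasoning applies to $\D+sf\slashed K$. Therefore
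\be\label{index}
\mathrm{ind}_n\D=\begin{cases}c_n^0&\text{for }n<a\,,\\ c_n^\infty&\text{for }n>a\,.\end{cases}
\ee
For the wound string, $A_K$ vanishes on the zero set and $\mathcal F$ does not depend on $w$. On a solution of (\ref{eom}), the window (\ref{window}) removes the threshold sector, and for every $w>0$
\be\label{fullindex}
\mathrm{Tr}_{\ker\D_w}(-1)^Fy^P=\sum_{0<n<kw}c_n^0\,y^n\,.
\ee
This is the topological index calculation asked for in \cite{ANT}. For Taub-NUT, $\mathcal F=\pm y/(1-y)^2$, which gives the known degeneracy $n$ \cite{Pope}. The $Spin(7)$ manifold $\mathbb A_8$ of \cite{CGLP} has a single zero with unit weights, and we find the index $\pm\binom{n+1}{3}$ for integers $2\le n<kw$.

\section{K\"ahler spaces with asymptotically linear dilaton}
\label{ald}

On a K\"ahler target we can go beyond the index and find the zero modes themselves.

\subsubsection*{The backgrounds}

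By an \emph{asymptotically linear dilaton background} we mean a complete, connected, non-compact K\"ahler spin manifold with a function $\Phi$ such that
\be\label{alddef}
R_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi=0\,,\qquad\Phi\to-\infty\quad\text{and}\quad R_{\mu\nu}\to0\quad\text{at infinity.}
\ee
The combination $R+4|\nabla\Phi|^2$ is constant \cite{Hamilton}. The constant is positive because $R\ge0$ and $\Phi$ is not constant. Hence $|\nabla\Phi|$ tends to a positive limit. Let $Y$ be a positive multiple of $-\Phi$, and set
\be
X=\nabla Y\,,\qquad K=JX\,,\qquad k=\lim|K|^2\,.
\ee
The Hessian of $Y$ is proportional to the Ricci tensor, so it is $J$-invariant and decays. Thus $X$ is real holomorphic, $K$ is a holomorphic Killing vector, and $\nabla K\to0$. Also, $K$ preserves $\Phi$ and vanishes at the minimum of $Y$. The results of section \ref{sqm} therefore apply.

\subsection{The Dirac equation as a Dolbeault problem}
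\label{dolb}

We carry out the main argument under weaker hypotheses, which we will need in section \ref{het}. Besides (\ref{asym}), we assume only that:
\begin{itemize}
\item $M$ is K\"ahler, $K$ is holomorphic, and $E$ is holomorphic with its Chern connection.
\item There is a smooth invariant function $Y$, tending to $+\infty$ at infinity, whose derivative along $X=-JK$ is at least some $c>0$ outside a compact set.
\end{itemize}
The wound string is included. The $(0,1)$ part of its gauge connection is $\db+w\,\db Y$, so $E$ has the invariant holomorphic frame $e^{-wY}$.

Twisted spinors are $(0,q)$-forms with values in $V=\cK^{1/2}\otimes E$, and $\D=\sqrt2(\db+\db^\dagger)$ \cite{Hitchin}. Fix a momentum $n\ne a$. We compare three $\db$-complexes of forms $u$ with this momentum,
\be
\cA_c\subset\cA_{2}\subset\cA_{loc}\,.
\ee
In $\cA_{loc}$, both $u$ and $\db u$ are locally square integrable. In $\cA_2$ they are square integrable, and in $\cA_c$ they also have compact support.

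Before we fix the momentum, the locally square integrable forms give a fine resolution of the sheaf of holomorphic sections of $V$. Hence $\cA_{loc}$ computes the momentum $n$ summand $H^q(M,V)_n$ of sheaf cohomology, and $\cA_c$ computes the summand $H^q_c(M,V)_n$ of cohomology with compact support. Since $\D$ is Fredholm in this sector, the Hilbert space is the orthogonal sum of $\ker\D$ and the images of $\db$ and $\db^\dagger$. So $\cA_2$ computes the space $\mathcal H^q_n$ of zero modes of degree $q$. Our task is to compare the three complexes.

\subsection{The radial flow}

The vector field $X$ is bounded, so its flow $\phi_t$ exists for all times. On sections of $V$ we have $\mathcal L_K=D_K+iB$, with $B=A_K+O(|\nabla K|)$. We lift $X$ to $V$ by $\mathcal L_X=D_X+B$, and extend this to forms by the Lie derivative. The vector field $W=X+iK$ is anti-holomorphic and of type $(0,1)$. On $V$-valued $(0,q)$-forms,
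\be
\mathcal L_X+i\mathcal L_K=\{\db,\iota_W\}\,.
\ee
Indeed, on sections of $V$ both sides equal $D_W$. On scalar forms this is Cartan's formula, because $\{\partial,\iota_W\}=0$. The Leibniz rule gives the general case.

Define $U_t=e^{-nt}\phi_t^*$. It commutes with $\db$ and preserves the momentum. In the sector $n$ its generator is $\mathcal L_X-n=\{\db,\iota_W\}$, and so
\be\label{homotopy}
U_{t_2}-U_{t_1}=\Big\{\db,\int_{t_1}^{t_2}U_t\,\iota_W\,dt\Big\}\,.
\ee

Next we estimate $U_t$ on the end $\cE=\{Y>Y_0\}$. For large $Y_0$, the function $Y$ increases at a rate of at least $c$ along flow lines in $\cE$, so that
\be\label{escape}
\phi_t\cE\subset\{Y>Y_0+ct\}\qquad\text{for }t\ge0\,.
\ee
By (\ref{asym}), the operator $\mathcal L_X$ differs from $D_X+a$ by an endomorphism that tends to zero at infinity. The divergence of $X$ tends to zero as well. Parallel transport preserves norms. Put $\epsilon=|n-a|/2$ and increase $Y_0$ if necessary. Integrating the rates of change of the fiber norm and of the volume element along flow lines, we obtain for $t\ge0$
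\be\label{growth}
e^{(a-n-\epsilon)t}\|u\|_{L^2(\phi_t\cE)}\le\|U_tu\|_{L^2(\cE)}\le e^{(a-n+\epsilon)t}\|u\|_{L^2(\phi_t\cE)}\,.
\ee
The direction in which the flow contracts is thus set by the sign of $n-a$.

\subsection{The counting of zero modes}

Let $\chi(Y)$ be a smooth cut-off that vanishes for $Y\le Y_0+1$ and equals one for $Y\ge Y_0+2$.

\subsubsection*{Below threshold}

Let $n<a$. For forms that vanish outside $\cE$, define
\be
I_-u=\int_0^\infty U_{-t}\,\iota_Wu\,dt\,.
\ee
The integrand vanishes outside $\phi_t\cE$. By (\ref{escape}), only a finite range of $t$ contributes on any compact set. Hence $I_-$ is defined on locally square integrable forms, and (\ref{homotopy}) gives $\{\db,I_-\}=1$. The first inequality in (\ref{growth}), applied to $U_{-t}u$, gives $\|U_{-t}u\|\le e^{-\epsilon t}\|u\|$. Since $W$ is bounded, $I_-$ is bounded on $L^2$.

It follows that $I_-\chi$ preserves both $\cA_{loc}$ and $\cA_2$. Consider the chain map
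\be\label{Piminus}
\Pi_-u=u-\{\db,I_-\chi\}u=(1-\chi)u+I_-(\db\chi\wedge u)\,.
\ee
The right hand side involves $u$ only on a compact set, so $\Pi_-$ sends $\cA_{loc}$ into $\cA_2$. It is homotopic to the identity on both complexes. The inclusion $\cA_2\subset\cA_{loc}$ is therefore an isomorphism in cohomology.

\subsubsection*{Above threshold}

Let $n>a$. The second inequality in (\ref{growth}) shows that
\be
I_+u=-\int_0^\infty U_t\,\iota_Wu\,dt
\ee
is bounded on $L^2(\cE)$. By (\ref{homotopy}), $\{\db,I_+\}u=u$ on $\cE$ for $u\in\cA_2$. The value of $I_+u$ at a point involves $u$ only at larger values of $Y$. Hence $\chi I_+$ preserves both $\cA_2$ and $\cA_c$. The chain map
\be
\Pi_+u=u-\{\db,\chi I_+\}u=(1-\chi)u-\db\chi\wedge I_+u
\ee
sends $\cA_2$ into $\cA_c$, and is homotopic to the identity on both. Now it is the inclusion $\cA_c\subset\cA_2$ that is an isomorphism in cohomology.

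\subsubsection*{The result}

We have proved that, \emph{under the hypotheses of subsection \ref{dolb}, for every $E$ and every degree $q$,}
\be\label{hodge}
\mathcal H^q_n\cong\begin{cases}H^q(M,\cK^{1/2}\otimes E)_n&\text{for }n<a\,,\\[2pt] H^q_c(M,\cK^{1/2}\otimes E)_n&\text{for }n>a\,.\end{cases}
\ee
The isomorphisms are induced by inclusions, so they respect all symmetries of the data. Below threshold, the zero mode belonging to a closed form $u$ is the orthogonal projection of (\ref{Piminus}) onto $\ker\D$.

For the wound string with $w>0$, the window (\ref{window}) excludes $n\ge kw$ and $n\le0$. This gives our main result. \emph{On every asymptotically linear dilaton background (\ref{alddef}), and for every $w>0$,}
\be\label{main}
\boxed{\ \ker_{L^2}\D_w\;\cong\;\bigoplus_{0<n<kw}\ \bigoplus_{q=0}^NH^q(M,\cK^{1/2})_n\ }
\ee
\emph{and the classes of degree $q$ have chirality $(-1)^q$.}

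The kernel is finite-dimensional, even when the orbits of $K$ do not close. Indeed, by (\ref{hodge}) the same classes occur at winding $w+1$, where they lie a fixed distance below threshold. The bound states for $w<0$ are the charge conjugates of those at winding $-w$. At $w=0$ there are none, by the Lichnerowicz formula, since $R\ge0$ and $R$ is positive at the maximum of $\Phi$.

\subsection{Resolved Calabi-Yau cones}

Let $\mathcal C$ be a Ricci-flat K\"ahler cone of complex dimension $N\ge2$, with radial coordinate $r$, smooth link $L$ and holomorphic volume form $\Omega$. Let $M$ be a crepant resolution to which the torus generated by $Jr\partial_r$ lifts. Conlon and Deruelle \cite{CD} proved that each K\"ahler class of $M$ contains a complete steady gradient soliton whose gradient field is proportional to $r\partial_r$. It converges with all derivatives, at a polynomial rate in $\log r$, to a multiple of $i\partial\db(\log r)^2$. In particular it satisfies (\ref{alddef}). We normalize $X=r\partial_r$, so that $\Omega$ has momentum $N$, and use the spin structure defined by $\Omega$.

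The cone is a normal affine variety, and $\cK$ is trivial. The Grauert-Riemenschneider theorem \cite{GR} then gives $H^q(M,\mathcal O)=0$ for $q>0$, while $H^0(M,\mathcal O)$ consists of the holomorphic functions on the cone. By (\ref{main}), \emph{the bound states at winding $w>0$ are exactly the linear combinations of}
\be\label{wave}
\Psi=e^{-wY}F\sqrt\Omega\,,\qquad n=\lambda+\frac N2<kw\,,
\ee
\emph{where $F$ is holomorphic on the cone and homogeneous of degree $\lambda$.} Their number does not depend on the K\"ahler class or on the choice of resolution. Let $d_\lambda$ be the dimension of the space of such functions $F$.

For $M=\mathbb C^N$ we have $d_j=\binom{j+N-1}{N-1}$ and $n=j+N/2$. The same holds for the cigar, $N=1$. This is the degeneracy of \cite{ANT}, whose momentum is $n/N$ in our normalization. Their count is thereby established for all $N$ and all quantum numbers, with one qualification. The modes at $|n|=k|w|$, which their regulator sometimes includes, are never square integrable.

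For the resolved conifold, the functions of degree $3(l-1)/2$ form the representation $(\mathbf l,\mathbf l)$ of $SU(2)\times SU(2)$. There are $l^2$ bound states of momentum $3l/2$ for each integer $1\le l<2kw/3$.

A del Pezzo surface of degree $d\le5$ has a K\"ahler-Einstein metric \cite{Tian} and no holomorphic vector fields, so variables cannot be separated on its canonical bundle $M$. The functions of degree $3j$ on the cone are the sections of the $j$-th anticanonical power. Riemann-Roch gives
\be
d_{3j}=1+\frac{d\,j(j+1)}2\qquad\text{bound states at}\qquad n=3j+\frac32<kw\,.
\ee

\subsection{A background with both chiralities}

Let $M$ be the minimal resolution of $(\mathbb C\times T^2)/\mathbb Z_2$, where $\mathbb Z_2$ acts by $(z,\zeta)\to(-z,-\zeta)$. It carries the solitons of Sch\"afer \cite{Schafer}, which converge exponentially to a flat cylinder. The vector $K$ rotates $z$, and $\sqrt{dz\wedge d\zeta}$ has momentum $1/2$.

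Quotient singularities are rational, so $H^q(M,\mathcal O)$ is the invariant part of $H^q(\mathbb C\times T^2,\mathcal O)$. Its momentum eigenvectors are $z^{2j}$ in degree zero and $z^{2j+1}d\bar\zeta$ in degree one. Hence there is exactly one bound state for each integer $l\ge0$ with $n=l+\frac12<kw$, and its chirality is $(-1)^l$. The number of bound states grows linearly with $w$, while the total index is always zero or one.

This example also checks (\ref{fullindex}). The zero set of $K$ consists of a sphere with normal bundle $\mathcal O(-2)$ of weight one, and four points with weights $(2,-1)$. Therefore
\be
\mathcal F=y^{1/2}\left(\frac{1+y}{(1-y)^2}+\frac4{(1-y^2)(1-y^{-1})}\right)=\frac{y^{1/2}}{1+y}\,,
\ee
in agreement with the alternating chiralities.

\subsection{The physics behind the count}

Equation (\ref{level}) is the level matching condition for the center of mass. Its left hand side is the left-moving energy, and $\D_w^2$ is the right-moving energy. A right-moving ground state must have positive left-moving energy, which gives $nw>0$. The other side of the window is radial. By (\ref{growth}), the norm of a holomorphic wave function on successive shells behaves as $e^{(n-kw)t}$, up to subexponential factors.

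On a resolved cone, the number of states in the window measures a volume. The Hilbert series obeys \cite{MSY}
\be\label{hilb}
\lim_{t\to0}t^N\sum_\lambda d_\lambda e^{-t\lambda}=\frac{\mathrm{Vol}(L)}{\mathrm{Vol}(S^{2N-1})}\,.
\ee
Karamata's Tauberian theorem and (\ref{wave}) then give, at large winding,
\be
\dim\ker\D_w\sim\frac{\mathrm{Vol}(L)}{\mathrm{Vol}(S^{2N-1})}\,\frac{(kw)^N}{N!}\,.
\ee
We can also sum over positive integer windings, with fugacities $y_1$ for momentum and $y_2$ for winding:
\be
Z_+(y_1,y_2)=\frac{y_2}{1-y_2}\sum_\lambda d_\lambda\,y_1^{\lambda+N/2}\,y_2^{\lfloor(\lambda+N/2)/k\rfloor}\,.
\ee
For fixed $0<y_2<1$, dropping the integer part changes each term by a factor between $y_2$ and $1$. By (\ref{hilb}), $Z_+$ diverges precisely like $(1-y_1y_2^{1/k})^{-N}$ as $y_1y_2^{1/k}$ increases to one. The singularity of order $N$ observed in \cite{ANT} is thus the pole of a Hilbert series, and it occurs for every cone.

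\section{Conformally K\"ahler spaces and duality rotations}
\label{het}

The duality rotated backgrounds of \cite{ANT} are in general not K\"ahler. They are conformal to K\"ahler metrics, and we now show that this suffices. Conformal rescalings were used for a similar purpose in \cite{CLS}.

\subsection{Conformal invariance of the count}

Let $G$ be a complete Hermitian metric that satisfies (\ref{asym}). Suppose that $K=J\nabla Y$ is holomorphic, that $Y\to+\infty$, and that $|K|$ has a positive limit. Let $E$ be holomorphic with its Chern connection. Finally, suppose that
\be
\hat G=e^{2\sigma}G
\ee
is complete and K\"ahler, where $\sigma$ is invariant and bounded above, and $|d\sigma|_G\to0$.

Then $K$ is bounded for $\hat G$. As an endomorphism, $\hat\nabla K$ differs from $\nabla K$ by terms of size $|d\sigma||K|$, so it decays. Neither $A_K$ nor the derivative of $Y$ along $X$ has changed. Hence (\ref{hodge}) holds for $\hat G$.

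The solutions of the two Dirac equations are related by $\hat\Psi=e^{-(2N-1)\sigma/2}\Psi$ \cite{Hitchin}, and
\be
\|\hat\Psi\|^2_{\hat G}=\int e^\sigma|\Psi|^2\,d\mathrm{vol}_G\,.
\ee
Every zero mode of $G$ is thus a zero mode of $\hat G$. For the converse, let $\hat\Psi$ be a zero mode of $\hat G$ with $n\ne a$. Apply (\ref{virial}) to $\xi(Y)\hat\Psi$, where $\xi$ is real, supported far out, and constant for large $Y$. The product $|dY||K|$ is conformally invariant and bounded. There is therefore a constant $b$ such that
\be
\|\xi\hat\Psi\|_{\hat G}\le b\,\|\xi'\hat\Psi\|_{\hat G}\,.
\ee
Take $\xi=\chi\,e^{\kappa\min(Y,Y_1)}$ with $0<\kappa<1/b$. Then
\be
(1-b\kappa)\|\xi\hat\Psi\|_{\hat G}\le b\,\|\chi'e^{\kappa Y}\hat\Psi\|_{\hat G}\,,
\ee
and sending $Y_1\to\infty$ shows that $e^{\kappa Y}\hat\Psi$ is square integrable. Integrating $d\sigma$ along the flow gives $\sigma=o(Y)$, so $\Psi$ is square integrable for $G$. We conclude that \emph{the formula (\ref{hodge}) holds for the metric $G$ as well.}

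\subsection{The heterotic dyons}

The remaining backgrounds of \cite{ANT} are smooth metrics and gauge fields on $\mathbb R^{2N}$ of the form
\be
ds^2=dr^2+\alpha(r)^2\eta^2+\rho(r)^2ds^2_{FS}\,,\qquad A=A_K(r)\,\eta\,.
\ee
Here $\eta$ is the Hopf one-form, $d\eta=2\omega_{FS}$, and $K$ generates the Hopf action. As in \cite{ANT}, the fermion couples only to the metric and the gauge field. In each case $\alpha$ has a positive limit, $\alpha'\to0$ and $\rho\to\infty$, which gives $\nabla K\to0$.

The relation $d\log|z|=dr/\alpha$ identifies the space with $\mathbb C^N$, and $Y=\int\alpha\,dr$. The gauge bundle has the invariant holomorphic frame $\exp(-\int A_K\,dr/\alpha)$. For $N=1$ the metric is K\"ahler. For $N\ge2$, the form $e^{2\sigma}(\alpha\,dr\wedge\eta+\rho^2\omega_{FS})$ is closed when
\be
\sigma'=\frac\alpha{\rho^2}-\frac{\rho'}\rho\,.
\ee
For Taub-NUT and its dyon, $\rho$ grows linearly and $e^\sigma$ falls off like $1/r$.

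For the linear dilaton dyons, let $x$ be the radial coordinate of \cite{ANT}, which is asymptotically linear in $r$. In terms of their rotation parameter $0<\beta\le1$ and their function $h_N>1-\beta$, we have
\be
\rho^2=2x\,,\qquad\alpha=\Big(1-\frac{1-\beta}{h_N}\Big)\frac{dx}{dr}\,,\qquad\frac{d\sigma}{dx}=-\frac{1-\beta}{2x\,h_N}\,.
\ee
So $\sigma$ is non-increasing, and $e^\sigma$ falls off no faster than $x^{-1/2}$.

In all these cases $\hat G$ is complete and the previous subsection applies. The cohomology of $\mathbb C^N$ lies in degree zero, and charge conjugation takes care of $n>a$. Away from threshold, the zero modes therefore have momentum of the same sign as $a$, with
\be
|n|=j+\frac N2<|a|\,,\qquad j=0,1,\dots\,,\qquad\text{and degeneracy}\quad\binom{j+N-1}{N-1}\,.
\ee
For a linear dilaton dyon and electric charge $e$, the threshold is $a=eN/h_N(\infty)$. This proves the dyon counts of \cite{ANT} for $n\neq a$, in every dimension.

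\section{Conclusions and Open Problems}
\label{con}

We have found all bound states in the quantum mechanics of a wound string on an arbitrary K\"ahler background with asymptotically linear dilaton and decaying Ricci curvature. They are given by the cohomology of $\cK^{1/2}$, truncated strictly at $n=kw$. The window and the fixed point formula hold without a complex structure.

Two questions remain. The first concerns the threshold sector for general gauge fields. Our sum rules use the relation $A_\mu=wK_\mu$, so they do not decide whether the dyons, or general bundles $E$, have zero modes at $n=a$.

The second concerns elliptic genera. Tensor bundles have $A_K=O(|\nabla K|)$, so (\ref{hodge}) continues to hold, with the same threshold, after twisting by the holomorphic tensor bundles that describe left-moving oscillators. Assembling these spaces into a mock modular form requires the continuum contribution as well, which we have not computed. It would be interesting to do so for the resolved cones, and to see how the volume of the link enters the modular completion.

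\appendix

\section{Deformation invariance of the index}
\label{deform}

Fix a momentum $n$. Let $\D_s=\D\mp sf\slashed K$, and suppose that (\ref{gap}) holds with $C$ and $\delta$ independent of $s\in[0,1]$. Since $f$ is unbounded, the domain of $\D_s$ varies with $s$, and the constancy of the index needs an argument.

Let $\lambda_l^\pm(s)$ be the smaller of $\delta^2/2$ and the $l$-th min-max value of $\D_s^2$ on spinors of chirality $\pm$. These functions are upper semicontinuous in $s$, because the trial spinors can be taken to have compact support.

To prove lower semicontinuity, let $\Psi$ be a unit eigenvector of $\D_s^2$ with eigenvalue $\lambda\le\delta^2/2$. Let $\xi$ be a real invariant cut-off that vanishes near $C$ and equals one near infinity. Integration by parts gives
\be
\|\D_s(\xi\Psi)\|^2=\lambda\|\xi\Psi\|^2+\big\||d\xi|\Psi\big\|^2\,.
\ee
With (\ref{gap}), this implies $\|\xi\Psi\|^2\le2\delta^{-2}\sup|d\xi|^2$. By completeness we can make $\sup|d\xi|$ as small as we like. The norm of $\Psi$ outside a large compact set is therefore small, uniformly in $s$.

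Suppose that $s_j\to s$ and $\lambda^\pm_l(s_j)\to\lambda<\delta^2/2$. Local elliptic estimates and the uniform decay show that the first $l$ eigenvectors converge in $L^2$ along a subsequence. The limits are orthonormal eigenvectors of $\D_s^2$ with eigenvalues at most $\lambda$. Hence $\lambda_l^\pm(s)\le\lambda$, and the functions $\lambda_l^\pm$ are continuous.

Non-zero eigenvalues are paired between the two chiralities. The index is thus the difference between the numbers of eigenvalues of each chirality below any level in $(0,\delta^2/2)$. Choosing a level that is not an eigenvalue shows that the index is locally constant in $s$.

\section{Spinor conventions}
\label{spinors}

Our gamma matrices are Hermitian, with $\{\gamma^\mu,\gamma^\nu\}=2G^{\mu\nu}$ and $\gamma^{\mu\nu}=\frac12[\gamma^\mu,\gamma^\nu]$. The Lie derivative of an untwisted spinor is
\be
\mathcal L_K=K^\mu\nabla_\mu+\tfrac14\nabla_\mu K_\nu\gamma^{\mu\nu}\,.
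\ee
On a K\"ahler manifold, with $K$ holomorphic, it agrees with the natural action on $\Lambda^{0,*}\otimes\cK^{1/2}$. We assign chirality $(-1)^q$ to forms of degree $q$. For the flat plane with $K=\partial_\psi$ and $z=re^{i\psi}$, the spinor $z^j\sqrt{dz}$ has positive chirality and momentum $j+\frac12$.

Charge conjugation is an antilinear isometry that commutes with the spin connection and, up to an overall sign, with Clifford multiplication by real vectors. It maps zero modes to zero modes, reverses the gauge field and the momentum, and multiplies the chirality by $(-1)^N$.

\begin{thebibliography}{99}

\bibitem{AGF} L.~Alvarez-Gaum\'e and D.~Z.~Freedman, ``Potentials for the supersymmetric nonlinear sigma model,'' Commun.\ Math.\ Phys.\ {\bf 91} (1983) 87.

\bibitem{ANT} S.~K.~Ashok, S.~Nampuri and J.~Troost, ``Counting strings, wound and bound,'' arXiv:1302.1045.

\bibitem{KKL} E.~Kiritsis, C.~Kounnas and D.~L\"ust, ``A large class of new gravitational and axionic backgrounds for four-dimensional superstrings,'' Int.\ J.\ Mod.\ Phys.\ A {\bf 9} (1994) 1361.

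\bibitem{Cao} H.-D.~Cao, ``Existence of gradient K\"ahler-Ricci solitons,'' in {\it Elliptic and Parabolic Methods in Geometry}, A~K~Peters (1996).

\bibitem{AT} S.~K.~Ashok and J.~Troost, ``Elliptic genera and real Jacobi forms,'' arXiv:1310.2124.

\bibitem{HLM} J.~A.~Harvey, S.~Lee and S.~Murthy, ``Elliptic genera of ALE and ALF manifolds from gauged linear sigma models,'' arXiv:1406.6342.

\bibitem{Pope} C.~N.~Pope, ``Axial-vector anomalies and the index theorem in charged Schwarzschild and Taub-NUT spaces,'' Nucl.\ Phys.\ B {\bf 141} (1978) 432.

\bibitem{JS} R.~Jante and B.~Schroers, ``Dirac operators on the Taub-NUT space, monopoles and $SU(2)$ representations,'' arXiv:1312.4879.

\bibitem{Franchetti} G.~Franchetti, ``Harmonic forms and spinors on the Taub-bolt space,'' arXiv:1812.07512.

\bibitem{CLS} S.~A.~Cherkis, A.~Larra\'in-Hubach and M.~Stern, ``Instantons on multi-Taub-NUT spaces I: Asymptotic form and index theorem,'' arXiv:1608.00018.

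\bibitem{Krasnov} K.~Krasnov, ``Twisted Dirac zero modes on the canonical bundle of $\mathbb{CP}^1\times\mathbb{CP}^2$ and the fermions of one generation,'' arXiv:2612.05745.

\bibitem{BM} O.~Biquard and H.~Macbeth, ``Steady K\"ahler-Ricci solitons on crepant resolutions of finite quotients of $\mathbb C^n$,'' arXiv:1711.02019.

\bibitem{CD} R.~J.~Conlon and A.~Deruelle, ``Steady gradient K\"ahler-Ricci solitons on crepant resolutions of Calabi-Yau cones,'' arXiv:2006.03100, Theorem A.

\bibitem{Schafer} J.~Sch\"afer, ``Asymptotically cylindrical steady K\"ahler-Ricci solitons,'' arXiv:2103.12629.

\bibitem{WittenKK} E.~Witten, ``Fermion quantum numbers in Kaluza-Klein theory,'' in {\it Shelter Island II}, MIT Press (1985).

\bibitem{WittenMorse} E.~Witten, ``Holomorphic Morse inequalities,'' in Teubner-Texte Math.\ {\bf 70} (1984).

\bibitem{WZ} S.~Wu and W.~Zhang, ``Equivariant holomorphic Morse inequalities III: Non-isolated fixed points,'' dg-ga/9701009.

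\bibitem{SY} M.~Stern and P.~Yi, ``Counting Yang-Mills dyons with index theorems,'' Phys.\ Rev.\ D {\bf 62} (2000) 125006.

\bibitem{Br1} M.~Braverman, ``Index theorem for equivariant Dirac operators on non-compact manifolds,'' K-Theory {\bf 27} (2002) 61.

\bibitem{Br2} M.~Braverman, ``Background cohomology of a non-compact K\"ahler $G$-manifold,'' arXiv:1203.6860.

\bibitem{HL} F.~R.~Harvey and H.~B.~Lawson, ``Finite volume flows and Morse theory,'' Ann.\ Math.\ {\bf 153} (2001) 1.

\bibitem{Chernoff} P.~R.~Chernoff, ``Essential self-adjointness of powers of generators of hyperbolic equations,'' J.\ Funct.\ Anal.\ {\bf 12} (1973) 401.

\bibitem{Chen} B.-L.~Chen, ``Strong uniqueness of the Ricci flow,'' J.\ Diff.\ Geom.\ {\bf 82} (2009) 363.

\bibitem{Atiyah} M.~F.~Atiyah, {\it Elliptic Operators and Compact Groups}, Lecture Notes in Math.\ {\bf 401}, Springer (1974).

\bibitem{PV} P.-E.~Paradan and M.~Vergne, ``Witten non abelian localization for equivariant K-theory, and the $[Q,R]=0$ theorem,'' arXiv:1504.07502.

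\bibitem{CGLP} M.~Cveti\v c, G.~W.~Gibbons, H.~L\"u and C.~N.~Pope, ``New complete non-compact $Spin(7)$ manifolds,'' Nucl.\ Phys.\ B {\bf 620} (2002) 29.

\bibitem{Hamilton} R.~S.~Hamilton, ``The formation of singularities in the Ricci flow,'' Surveys Diff.\ Geom.\ {\bf 2} (1995) 7.

\bibitem{Hitchin} N.~Hitchin, ``Harmonic spinors,'' Adv.\ Math.\ {\bf 14} (1974) 1.

\bibitem{GR} H.~Grauert and O.~Riemenschneider, ``Verschwindungss\"atze f\"ur analytische Kohomologiegruppen auf komplexen R\"aumen,'' Invent.\ Math.\ {\bf 11} (1970) 263.

\bibitem{Tian} G.~Tian, ``On Calabi's conjecture for complex surfaces with positive first Chern class,'' Invent.\ Math.\ {\bf 101} (1990) 101.

\bibitem{MSY} D.~Martelli, J.~Sparks and S.-T.~Yau, ``Sasaki-Einstein manifolds and volume minimisation,'' Commun.\ Math.\ Phys.\ {\bf 280} (2008) 611.

\end{thebibliography}

\end{document}
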